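\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Def}{\mathrm{def}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\pbw}{\mathrm{pbw}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{A Hochschild--Kostant--Rosenberg theorem for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

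\begin{document}

\begin{abstract}
We show that the differential Hochschild cohomology of the convolution algebra of any Lie groupoid is the direct sum of the cohomologies of the groupoid with values in the symmetric powers of its adjoint representation up to homotopy. This proves a conjecture of Kosmeijer and Posthuma, who constructed maps for the powers $0$ and $1$. We also extend their description of the van Est map as a classical limit to all powers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The convolution algebra $\A$ of a Lie groupoid $\G\rightrightarrows M$ generalizes both the algebra of functions on a manifold and the group algebra of a Lie group. For a manifold, the Hochschild--Kostant--Rosenberg theorem describes Hochschild cohomology by multivector fields. For a Lie group, Hochschild cohomology is governed by the conjugation action on distributions, and the Poincar\'e--Birkhoff--Witt theorem identifies the distributions supported at the unit with the symmetric algebra of the Lie algebra. Both answers are symmetric powers of the adjoint representation. For a general Lie groupoid this is the complex $\Ad=(A\to TM)$ given by the anchor of the Lie algebroid, on which $\G$ acts only up to homotopy \cite{ac}.

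Kosmeijer and Posthuma \cite{kp} constructed cochain maps to the Hochschild complex of $\A$ from the complex of smooth groupoid cochains and from the deformation complex of \cite{cms}. These two complexes compute the cohomology of $\G$ with values in $\Sym^0\Ad$ and $\Sym^1\Ad$. In \cite[\S2.3]{kp} they conjectured that their maps are the first members of a family
\[
\Phi_p:H^\bullet(\G,\Sym^p\Ad)\longrightarrow H^\bullet_{\mathrm{Hoch}}(\A,\A),\qquad p\geq0.
\]
The conjecture is supported by the computation for proper \'etale groupoids in \cite{nppt}, and by its infinitesimal analogue for enveloping algebras of Lie algebroids \cite{blom,kp2}.

In this article we prove the conjecture for every Lie groupoid and determine exactly what the maps $\Phi_p$ compute. Call a Hochschild cochain \emph{differential} if it applies a differential operator to its arguments and then convolves them. We show in Theorem~\ref{main} that there is an isomorphism
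\[
\bigoplus_{p\geq0}\Phi_p:\ \bigoplus_{p\geq0}H^\bullet(\G,\Sym^p\Ad)\xrightarrow{\ \cong\ }HH^\bullet_\diff(\A),
\]
induced by canonical cochain maps. The word ``differential'' cannot be dropped. The map to continuous Hochschild cohomology misses the twisted sectors of \cite{nppt}, and Example~\ref{counter} shows that it can kill the class of a nontrivial deformation of a Lie group.

The guiding principle, that the Hochschild--Kostant--Rosenberg theorem is a Poincar\'e--Birkhoff--Witt theorem for the shifted tangent complex, is due to Kapranov and Markarian \cite{kap,mar}. For algebraic stacks it was developed by Ben-Zvi and Nadler \cite{bn}. Our contribution is a model in which it can be carried out for convolution algebras. We replace the Hochschild complex by the derived endomorphisms of the modules of densities on the source fibers. On these $\G$ acts strictly, and they contain a strict model of $\Ad$ whose elements can be multiplied and symmetrized.

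The second main result of \cite{kp} recovers the van Est map of the deformation complex as a classical limit of $\Phi_1$. Theorem~\ref{limit} extends this to all $p$: the classical limit of any normalized differential cochain is the van Est image of its principal symbol, which is a cochain on the cotangent groupoid.

Section~\ref{prelim} fixes notation and states the results we quote. Section~\ref{symbols} sets up the symbol calculus of differential cochains. The maps $\Phi_p$ are constructed in Section~\ref{maps}, and Section~\ref{quant} treats the classical limit.

\section{Preliminaries}\label{prelim}
\subsection{The convolution algebra}
Manifolds are Hausdorff and second countable, and functions and sections are complex valued. Let $\G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A=\ker ds|_M$ and anchor $\rho=dt|_A$. We regard $M$ as a submanifold of $\G$ and write $L_g,R_g$ for left and right translations. Let $\G^{(k)}$ be the manifold of tuples with $s(g_i)=t(g_{i+1})$, and let $\G^{(k)}_x$ be the part where $s(g_k)=x$. We put $\G_x=s^{-1}(x)$ and $\G_x^{(0)}=\{x\}$.

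The algebra $\A$ consists of the compactly supported smooth densities along the source fibers. Writing $\langle a,\psi\rangle(x)=\int_{\G_x}\psi\,a$ for $\psi\in C^\infty(\G)$, its product is
\[
\langle a_1*a_2,\psi\rangle(x)=\int_{\G^{(2)}_x}\psi(g_1g_2)\,a_1(g_1)\,a_2(g_2).
\]
The same formula makes the space $\A_x$ of compactly supported smooth densities on $\G_x$ a left $\A$-module.

\subsection{The cotangent groupoid and the deformation complex}
In the cotangent groupoid $T^*\G\rightrightarrows A^*$, covectors $\xi_j\in T^*_{g_j}\G$ are composable with product $\xi_0$ exactly when
\begin{equation}\label{cot}
\xi_0(dm(X_1,\dots,X_k))=\xi_1(X_1)+\dots+\xi_k(X_k)\quad\text{on }T\G^{(k)},
\end{equation}
where $m$ is the iterated multiplication. The units are the covectors conormal to $M$, which is the case $k=0$ of \eqref{cot}. We denote by $C^\bullet_p(T^*\G)$ the complex of smooth groupoid cochains that are fiberwise homogeneous polynomials of degree $p$, and by $H^\bullet_p(T^*\G)$ its cohomology \cite{cd}. For $p=0$ this is the complex $C^\bullet(\G)$ of smooth cochains on $\G$.

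For $k\geq1$, an element of the deformation complex $C^k_\Def(\G)$ of \cite{cms} is a smooth map $c(g_1,\dots,g_k)\in T_{g_1}\G$ such that $s_c(g_2,\dots,g_k):=ds\,c(g_1,\dots,g_k)$ is independent of $g_1$. With $\overline m(g,h)=gh^{-1}$, the differential is
\begin{equation}\label{defdiff}
\begin{split}
\delta c(g_1,\dots,g_{k+1})={}&-d\overline m\big(c(g_1g_2,g_3,\dots),c(g_2,g_3,\dots)\big)\\
&+\sum_{i=2}^k(-1)^ic(\dots,g_ig_{i+1},\dots)+(-1)^{k+1}c(g_1,\dots,g_k).
\end{split}
\end{equation}
We put $C^0_\Def(\G)=\Gamma(A)$. Here $\delta\alpha$ is minus the generator of conjugation by the bisections $\exp(\epsilon\alpha)$, which is the sign opposite to that of \cite{cms}. By \eqref{cot}, the assignments $c\mapsto-\langle\xi_1,c\rangle$ and $\alpha\mapsto-\langle\,\cdot\,,\alpha\rangle$ embed $C^\bullet_\Def(\G)$ as a subcomplex of $C^\bullet_1(T^*\G)$, cf.\ \cite{gm,cd}.

It is proved in \cite[\S\S2.1, 2.3]{kp} that
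\begin{equation}\label{kpmaps}
\begin{split}
\Phi^{\mathrm{KP}}_0(\varphi)(a_1,\dots,a_k)(g)&=\int_{g_1\cdots g_k=g}\varphi(g_1,\dots,g_k)\,a_1(g_1)\cdots a_k(g_k),\\
\Phi(c)(a_1,\dots,a_k)(g)&=\int_{g_1\cdots g_k=g}(\mathcal L_{c(-,g_2,\dots,g_k)}a_1)(g_1)\,a_2(g_2)\cdots a_k(g_k)
\end{split}
\end{equation}
define cochain maps from $C^\bullet(\G)$ and $C^\bullet_\Def(\G)$ to the Hochschild complex of $\A$ in positive degrees.

\subsection{Symmetric powers of the adjoint representation}\label{ruth}
A representation up to homotopy on a graded vector bundle $E$ is a differential on the right $C^\bullet(\G)$-module $C(\G,E)=\bigoplus_n\Gamma(\G^{(n)},t^*E)$ satisfying the Leibniz rule \cite{ac}. It is given by operators $F_l(g_1,\dots,g_l):E_{s(g_l)}\to E_{t(g_1)}$ of degree $1-l$, and is \emph{strict} if $F_l=0$ for $l\geq2$. A morphism is a map of differential graded modules. It has components $\phi_l$ of degree $-l$, and is strict if only $\phi_0$ is nonzero.

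The adjoint representation lives on $\rho:A\to TM$, in degrees $0$ and $1$. A connection on $\G$, that is, a splitting $\mathrm{hor}_g:T_{s(g)}M\to T_g\G$ of $ds$ which is canonical on $M$, gives an isomorphism of differential graded modules $C_\Def(\G)\cong C(\G,\Ad)$ by the decomposition $c=dR_{g_1}\alpha-\mathrm{hor}_{g_1}\beta$, with $\beta=-s_c$ \cite[\S9]{cms}.

Symmetric powers are defined in \cite[\S5]{acd}, and we need only the following description. On $E^{\otimes p}$ the operator in degree $l=0$ is the tensor product differential, and the operator for $l=1$ is $F_1^{\otimes p}$. Each higher operator is a universal, symmetric, finite linear combination of tensor products of composites of the $F_j$, evaluated on products of the arguments. The structure equations of $E^{\otimes p}$ follow formally from those of $E$, and $\Sym^pE$ is the symmetric part of $E^{\otimes p}$.

\section{Differential Hochschild cochains}\label{symbols}
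\subsection{Definition and normal form}
\begin{defi}
Let $k\geq0$. A \emph{differential $k$-cochain of order $\leq p$} is a map $D$ sending $a_1,\dots,a_k\in\A$ to the family of distributions on the source fibers given by
\begin{equation}\label{defD}
\langle D(a_1,\dots,a_k),\psi\rangle(x)=\int_{\G^{(k)}_x}P(\psi\boxtimes a_1\boxtimes\dots\boxtimes a_k)(g_1\cdots g_k,g_1,\dots,g_k).
\end{equation}
Here $P$ is a differential operator of order $\leq p$ on $\G^{k+1}$ that differentiates $\psi$ only along the source fibers. These cochains form a space $\D^k_p$, and we put $\D^k=\bigcup_p\D^k_p$.
\end{defi}
For $k\geq1$, integration by parts in $g_1$ removes the derivatives from $\psi$. Hence $\D^k_p$ consists of the continuous Hochschild cochains
\begin{equation}\label{strong}
D(a_1,\dots,a_k)(g)=\int_{g_1\cdots g_k=g}P'(a_1\boxtimes\dots\boxtimes a_k)(g_1,\dots,g_k),
\end{equation}
with $P'$ of order $\leq p$ on $\G^k$. The space $\D^0$ is the enveloping algebra of $A$, realized by distributions supported on $M$. Its elements are multipliers of $\A$, and its unit is $\langle1,\psi\rangle=\psi|_M$. That degree zero must be enlarged in some such way is shown in \cite[\S2.4]{kp}.

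Near $g_0=g_1\cdots g_k$ and $g_1,\dots,g_k$, choose charts $(x_j,v_j)$ in which $s$ is the projection to $x_j$, and trivialize densities by $|dv_j|$. Then $x=x_0=x_k$ and $v=(v_1,\dots,v_k)$ are coordinates on $\G^{(k)}$, and $x_j$ is a function of $x,v_{j+1},\dots,v_k$ only. Integrating by parts in $v$ brings \eqref{defD} locally to the \emph{normal form}
\begin{equation}\label{nf}
\sum_{|\beta|+|\alpha|\leq p}\int C_{\beta\alpha}(x,v)\,(\partial_{v_0}^\beta\psi)(x,v_0)\prod_{j=1}^k(\partial_{x_j}^{\alpha_j}a_j)(x_j,v_j)\,dv,
\end{equation}
where $|\alpha|=\sum_j|\alpha_j|$. The smooth coefficients $C_{\beta\alpha}$ are uniquely determined by $D$. Indeed, for fixed $x$ the Schwartz kernel of $D$ is a distribution on $\G_x\times\G^k$ supported on the graph of $m$, and $\partial_{v_0},\partial_{x_1},\dots,\partial_{x_k}$ span a complement to the tangent space of this graph.

Read as an iterated integral, beginning with $v_1$, formula \eqref{nf} still makes sense when the $a_j$ are smooth families of distributions on the source fibers, as in \cite{lmv}. For elements of $\D^0$ this is an extension by continuity, as one sees by mollifying in $v_j$. It is therefore independent of the charts, and the usual identities between insertions of cochains remain valid when some of the cochains have degree zero.

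\subsection{The principal symbol}
Write $\xi_j=\eta_j\,dx_j+\theta_j\,dv_j$. By \eqref{cot}, the functions $x,v,\theta_0,\eta_1,\dots,\eta_k$ are coordinates on $(T^*\G)^{(k)}$. For $D\in\D^k_p$ we define
\begin{equation}\label{symb}
\sigma_p(D)=\sum_{|\beta|+|\alpha|=p}C_{\beta\alpha}(x,v)\,\theta_0^\beta\prod_{j=1}^k(-\eta_j)^{\alpha_j}\ \in C^k_p(T^*\G).
\end{equation}
This is the value of the principal symbol of $P$ at $(\xi_0,-\xi_1,\dots,-\xi_k)$, because by \eqref{cot} this covector annihilates the vector fields used to integrate by parts. So $\sigma_p(D)$ depends neither on the charts nor on $P$.

\begin{lem}\label{calc}
\leavevmode
\begin{itemize}
\item[a)] The map $\sigma_p$ induces an isomorphism $\D^k_p/\D^k_{p-1}\cong C^k_p(T^*\G)$.
\item[b)] For $D\in\D^k_p$ and $E\in\D^l_q$, the cochain $D\circ_iE$ obtained by inserting $E$ in the $i$-th argument lies in $\D^{k+l-1}_{p+q}$. Its symbol is
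\[
\sigma_p(D)(\xi_1,\dots,\xi_{i-1},\xi'_1\cdots\xi'_l,\xi_{i+1},\dots,\xi_k)\;\sigma_q(E)(\xi'_1,\dots,\xi'_l).
\]
For $l=0$ the empty product is the relevant unit, and $\sigma_q(E)$ is evaluated there.
\end{itemize}
\end{lem}
\begin{proof}
Part a) follows from \eqref{nf} and a partition of unity.

For b) we may again work locally. Fix $x$ and the $v_j$ with $j\neq i$. The argument $a_i$ enters \eqref{nf} through $\partial_y^{\alpha_i}|_{y=x_i}\langle a_i,\Psi\rangle(y)$, where $\Psi(v_i)$ is the product of $C_{\beta\alpha}$, $\partial^\beta\psi$ and the factors with $j<i$. Substitute the normal form of $E$, written in charts $(y_j,w_j)$. The chain rule then gives a normal form of order $\leq p+q$.

In its terms of top order no derivative falls on a coefficient. A derivative $\partial_{v_i}$ of $\Psi$ and a derivative $\partial_y$ contribute to the symbol, respectively, the factors
\[
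\theta_0\,\partial_{v_i}v_0-\sum_{j<i}\eta_j\,\partial_{v_i}x_j
\qquad\text{and}\qquad
\theta_i\,\partial_yv_i-\sum_{j=1}^l\eta'_j\,\partial_yy_j .
\]
Evaluating \eqref{cot} on $\partial_{v_i}$ and on $\partial_y$ shows that these equal $\theta_i$ and $-\eta_i$, the components of $\xi_i=\xi_1'\cdots\xi_l'$ required by the formula.
\end{proof}

The product of $\A$ and the unit $1$ are cochains of order $0$ with symbol $1$. By Lemma~\ref{calc}, each $\D^\bullet_p$ is therefore a cosimplicial vector space whose differential is the Hochschild differential, and
\[
0\to\D^\bullet_{p-1}\to\D^\bullet_p\xrightarrow{\ \sigma_p\ }C^\bullet_p(T^*\G)\to0
\]
is an exact sequence of cosimplicial vector spaces. The cup product maps $\D_p\times\D_q$ to $\D_{p+q}$ and induces the cup product of symbols. Gerstenhaber's homotopy $\sum_i\pm D\circ_iE$ for its commutativity \cite{ger} also lies in $\D_{p+q}$. We write $HH^\bullet_\diff(\A)$ for the cohomology of $\D^\bullet$.

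The map $\Phi_0^{\mathrm{KP}}$ is the inverse of $\sigma_0$. The cochain $\Phi(c)$ lies in $\D_1$ and has symbol $-\langle\xi_1,c\rangle$, which we have identified with $c$. We extend $\Phi$ to degree zero by $\langle\Phi(\alpha),\psi\rangle=-\alpha(\psi)$, so that $\Phi(\alpha)*a=\mathcal L_{\overrightarrow\alpha}a$. Differentiating conjugation by $\exp(\epsilon\alpha)$ gives $\delta\Phi(\alpha)=\Phi(\delta\alpha)$.

\section{From the adjoint representation to Hochschild cohomology}\label{maps}
\subsection{A resolution by source fibers}
Let $S$ be a manifold with a smooth map $S\to M$, written $z\mapsto x=x(z)$. We write $\Gamma(S,E)$ for the sections of the pullback of a bundle $E\to M$. The main case is $S=\G^{(n)}$ with $x(\gamma_1,\dots,\gamma_n)=t(\gamma_1)$.

\begin{defi}
The space $\E^k_p(S)$ consists of the families of maps $T_z:\A^k\times\A_x\to\A_x$ given by \eqref{defD} with $k+1$ arguments, where now $P_z$ is an operator of order $\leq p$ on $\G_x\times\G^k\times\G_x$ depending smoothly on $z$. We put $\E^k(S)=\bigcup_p\E^k_p(S)$.
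\end{defi}
The normal form of such a family has $\alpha_{k+1}=0$. Define
\begin{align*}
(dT)(a_1,\dots,a_{k+2})&=a_1*T(a_2,\dots,a_{k+2})+\sum_{i=1}^{k+1}(-1)^iT(\dots,a_i*a_{i+1},\dots),\\
(TT')(a_1,\dots,a_{k+l+1})&=T\big(a_1,\dots,a_k,T'(a_{k+1},\dots,a_{k+l+1})\big).
\end{align*}
These are the Hochschild differential and the cup product for the coefficients $\mathrm{End}(\A_x)$. They involve no derivatives in $x$ or $z$. The proof of Lemma~\ref{calc} therefore applies with parameters, and shows that $\E(S)$ is a filtered differential graded algebra over $C^\infty(S)$.

The symbol of $T$ does not involve $\eta_{k+1}$, so it is a function of $\xi_1,\dots,\xi_k$, $h=g_{k+1}$ and $z$. Let $W_S$ be the groupoid whose objects are the triples $(\zeta,h,z)$ with $h\in\G_{x(z)}$ and $\zeta\in A^*_{t(h)}$, and in which $\xi\in T_g^*\G$ gives an arrow from $(s\xi,h,z)$ to $(t\xi,gh,z)$. Then
\[
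\sigma_p:\E^\bullet_p(S)/\E^\bullet_{p-1}(S)\xrightarrow{\ \cong\ }C^\bullet_p(W_S)
\]
is compatible with differentials and with products, the product on the right being the cup product.

Right translation by $\gamma\in\G$ is an isomorphism of $\A$-modules $\A_{t(\gamma)}\cong\A_{s(\gamma)}$. Conjugating by it sends an operator $T$ over $s(\gamma)$ to an operator $\gamma\cdot T$ over $t(\gamma)$. This is a strict action of $\G$ preserving differential, product and order. So the spaces $\E^k(\G^{(n)})$ form a double complex, with second differential
\[
(\partial T)_{\gamma_1,\dots,\gamma_{n+1}}=\gamma_1\cdot T_{\gamma_2,\dots,\gamma_{n+1}}+\sum_{i=1}^n(-1)^iT_{\dots,\gamma_i\gamma_{i+1},\dots}+(-1)^{n+1}T_{\gamma_1,\dots,\gamma_n}.
\]
The total complex $C(\G,\E)$, with differential $d+(-1)^k\partial$, is a filtered differential graded algebra under the cup product. The formula
\[
\iota(D)_x(a_1,\dots,a_{k+1})=D(a_1,\dots,a_k)*a_{k+1}
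\]
defines a morphism of filtered differential graded algebras $\iota:\D\to\E(M)\subset C(\G,\E)$.

\begin{prop}\label{resolution}
There is a canonical filtered cochain map $\Pi:C(\G,\E)\to\D$ such that $\Pi\iota=\id$ and $\iota\Pi$ is filtered homotopic to the identity.
\end{prop}
\begin{proof}
For $T\in\E^k(\G^{(n)})$ and $h\in\G_{t(\gamma_1)}$, let $\widehat T(h,\gamma_1,\dots,\gamma_n)$ be the multilinear form on $\A^k\times\A_{t(h)}$ obtained by evaluating the output of $h\cdot T_{\gamma_1,\dots,\gamma_n}$ at the unit $1_{t(h)}$. Up to right translation of the last argument, this is the output of $T_{\gamma_1,\dots,\gamma_n}$ evaluated at $h$. So $\widehat T$ determines $T$, and
\[
\widehat{\partial T}(h,\gamma_1,\dots,\gamma_{n+1})=\widehat T(h\gamma_1,\gamma_2,\dots)-\widehat T(h,\gamma_1\gamma_2,\dots)+\dots+(-1)^{n+1}\widehat T(h,\gamma_1,\dots,\gamma_n).
\]
For $n\geq1$ define
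\[
(HT)_{\gamma_1,\dots,\gamma_{n-1}}(a_1,\dots,a_{k+1})(h)=\big(h^{-1}\cdot T_{h,\gamma_1,\dots,\gamma_{n-1}}\big)(a_1,\dots,a_{k+1})(h),
\]
and put $H=0$ for $n=0$. In the presentation \eqref{strong}, this substitutes $g_1\cdots g_{k+1}$ for a parameter in the coefficients. Hence $H$ preserves $\E_p$. Since
\[
\widehat{HT}(h,\gamma_1,\dots,\gamma_{n-1})=\widehat T(1_{t(h)},h,\gamma_1,\dots,\gamma_{n-1}),
\]
we have $\partial H+H\partial=\id$ for $n\geq1$. For $n=0$, the map $e=\id-H\partial$ is then a projection onto the $\G$-invariant elements.

We claim that the invariant elements of $\E_p^k(M)$ are exactly $\iota(\D^k_p)$. The symbol of $\iota(D)$ is $\sigma_p(D)(\xi_1,\dots,\xi_k)$, so $\iota$ is injective. Conversely, the symbol of an invariant $T$ is independent of $h$. By Lemma~\ref{calc} it equals the symbol of some $\iota(D)$, and the claim follows by induction on $p$, applied to $T-\iota(D)$.

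Thus $H'=(-1)^kH$ contracts each row of the double complex onto $\D^k$. Treat $d$ as a perturbation. As $H'$ lowers $n$, the homological perturbation lemma \cite{crainic} applies. It leaves $\iota$ and the differential of $\D$ unchanged, and gives the filtered homotopy inverse
\[
\Pi(T)=\iota^{-1}e\,(-dH')^nT,\qquad T\in\E^k(\G^{(n)}).\qedhere
\]
\end{proof}

On the level of symbols there is a simpler left inverse of $\iota$. For $\varphi\in C^k_p(W_{\G^{(n)}})$ put
\[
(\varpi\varphi)(\xi_1,\dots,\xi_{k+n})=\varphi(\xi_1,\dots,\xi_k;1,\gamma_1,\dots,\gamma_n),
\]
where $\gamma_j$ is the base point of $\xi_{k+j}$. If $k=0$, the first entry is the target of $\xi_1$. The last term of $\varpi(d\varphi)$ cancels the first term of $(-1)^k\varpi(\partial\varphi)$, and the remaining terms add up to $\delta\varpi\varphi$. So $\varpi:C(\G,\E_p/\E_{p-1})\to C_p(T^*\G)$ is a cochain map. It is right $C^\bullet(\G)$-linear and satisfies $\varpi\sigma_p\iota=\sigma_p$. By Proposition~\ref{resolution} it is a quasi-isomorphism, and $\varpi\sigma_p=\sigma_p\Pi$ on the cohomology of $C(\G,\E_p)$.

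\subsection{A strict model for the adjoint representation}
\begin{defi}
The space $\T^k(S)$ consists of the smooth families of maps $c_z(g_1,\dots,g_{k+1})\in T_{g_1}\G$, defined on $\G^{(k+1)}_{x(z)}$, such that $s_c=ds\circ c$ is independent of $g_1$, and such that $s_c=0$ if $k=0$. The differential $d$ is \eqref{defdiff} with its last term omitted.
\end{defi}
The formula \eqref{kpmaps} for $\Phi$ turns $c$ into an element $T_c\in\E^k_1(S)$ with symbol $-\langle\xi_1,c\rangle$. For $k=0$, $T_c$ is the Lie derivative along a vector field on $\G_x$. We have $dT_c=T_{dc}$. To see this, extend $c_z$ to a deformation cochain of $\G$, and remove from the identity $\delta\Phi(c)=\Phi(\delta c)$ the last term on each side; these two terms are equal. We may thus regard $\T(S)$ as a subcomplex of $\E_1(S)$. It is stable under the action of $\G$, and $\iota\Phi$ takes values in $\T(M)$.

Define a cochain map $\pi:\T(S)\to\Gamma(S,\Ad)$ by $\pi(c)=c(1_x)$ in degree $0$, by $\pi(c)=-s_c(1_x)$ in degree $1$, and by zero in higher degrees.

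\begin{lem}\label{strict}
The map $\pi$ is a $C^\infty(S)$-linear homotopy equivalence.
\end{lem}
\begin{proof}
Let $\widetilde\T$ be the complex obtained by dropping the condition $s_c=0$ in degree zero, and let $\widetilde\Ad$ be the complex $dt:T\G|_M\to TM$. The same formulas define $\widetilde\pi:\widetilde\T\to\Gamma(S,\widetilde\Ad)$. For $c\in\widetilde\T^k$ with $k\geq1$, put
\[
(\kappa c)(g_1,\dots,g_k)=(-1)^kc(g_1,\dots,g_k,1_x).
\]
Formula \eqref{defdiff} gives $d\kappa+\kappa d=\id$ in positive degrees. In degree zero it gives $\kappa d=\id-j\epsilon$, where
\[
\epsilon(c)=c(1_x)-dt\,c(1_x)\in\ker dt,\qquad j(w)(h)=dL_h(w).
\]
As $\epsilon j=\id$ and $d\circ j=0$, the map $j:\Gamma(S,\ker dt|_M)\to\widetilde\T$ is a homotopy equivalence. So is $\widetilde\pi j$, being the inclusion of the kernel of a surjective bundle map. Hence $\widetilde\pi$ is a homotopy equivalence.

The quotients $\widetilde\T/\T(S)$ and $\Gamma(S,\widetilde\Ad/\Ad)$ both equal $\Gamma(S,TM)$ in degree zero, and $\widetilde\pi$ induces the identity on them. This module is projective, so both short exact sequences split in each degree. It follows that $\pi$ is a homotopy equivalence.
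\end{proof}

Let $\Sym^p\T(S)$ be the graded symmetric power of $\T(S)$ over the ring $C^\infty(S)$, without any completion. The cofaces making up $\partial$ are semilinear over the cofaces of $C^\infty(\G^{(\bullet)})$. So the spaces $\Sym^p\T(\G^{(n)})$ form a double complex, whose total complex we denote by $C(\G,\Sym^p\T)$.

\begin{prop}\label{compare}
The complex $C(\G,\Sym^p\T)$ computes $H^\bullet(\G,\Sym^p\Ad)$. For $p=1$ the isomorphism is induced by $\varpi\sigma_1$.
\end{prop}
\begin{proof}
The map $\varpi\sigma_1$ sends $c\in\T^k(\G^{(n)})$ to the deformation cochain $c_{\gamma_1,\dots,\gamma_n}(g_1,\dots,g_k,1)$, right translated to $\gamma_1$ if $k=0<n$. It is therefore a map of differential graded modules $C(\G,\T)\to C_\Def(\G)\cong C(\G,\Ad)$, that is, a morphism of representations up to homotopy. Its components are evaluation maps, and its zeroth component is $\pi$.

Its mapping cylinder is a representation up to homotopy on $Z=\T\oplus\T[1]\oplus\Ad$, for which the inclusions of $\T$ and $\Ad$ are strict morphisms. By Lemma~\ref{strict}, both inclusions are $C^\infty(S)$-linear homotopy equivalences over every $S$.

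The universal formulas of Section~\ref{ruth} use only finite sums, composites and tensor products of structure operators. They therefore apply to $\T$ and $Z$, with tensor products of sections taken over $C^\infty(\G^{(n)})$, and they are natural for strict morphisms. For the strict representation $\T$ they give the ordinary symmetric power, since an operator of negative degree cannot be built from $F_0$ and $F_1$. We obtain cochain maps
\[
C(\G,\Sym^p\T)\longrightarrow C(\G,\Sym^pZ)\longleftarrow C(\G,\Sym^p\Ad).
\]
They preserve the filtration by $n$ and are quasi-isomorphisms on its graded pieces. Since $Z$ is bounded below, this filtration is finite in each degree, so both maps are quasi-isomorphisms.
\end{proof}

\subsection{The cochain maps}
As $\E(S)$ is an algebra over $C^\infty(S)$, we can define $\pbw:\Sym^p\T(S)\to\E_p(S)$ by
\[
\pbw(c_1\cdots c_p)=\frac1{p!}\sum_{\tau\in S_p}\pm\,T_{c_{\tau(1)}}\cdots T_{c_{\tau(p)}},
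\]
with Koszul signs. This map commutes with $d$. Each coface is an algebra homomorphism, so it also commutes with $\partial$.

\begin{prop}\label{pbw}
For every $S\to M$, the map $\sigma_p\circ\pbw:\Sym^p\T(S)\to C_p(W_S)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
\emph{Restriction to the units.} Let $W'\subset W_S$ be the full subgroupoid on the objects with $h=1_x$. It is the pullback to $S$ of $T^*\G|_M\rightrightarrows A^*$. Choose linear maps $\ell_h:A^*_{t(h)}\to T^*_{h^{-1}}\G$, smooth in $h$, that split the source map and equal the unit map for $h\in M$. Then $\ell_h(\zeta)$ is an arrow from $(\zeta,h,z)$ to an object of $W'$.

Conjugation by these arrows gives a retraction of $W_S$ onto $W'$, together with a natural isomorphism between the retraction and the identity. The associated simplicial homotopy consists of vector bundle maps that preserve $z$. Hence the restriction map $C_p(W_S)\to C_p(W')$ is a $C^\infty(S)$-linear homotopy equivalence. It also respects cup products.

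\emph{The linear part.} Put $N^\bullet=C_1^\bullet(W')$. This is a cosimplicial finitely generated projective $C^\infty(S)$-module, and $C^k_p(W')=\Sym^p(N^k)$. We have $N^0=\Gamma(S,A)$ and $N^1=\Gamma(S,T\G|_M)$, with $\delta\alpha=-\rho(\alpha)$. Since $W'$ is a groupoid in vector bundles over $S$, the normalized subcomplex of $N$ vanishes in degrees $\geq2$. In degree $1$ it is $\Gamma(S,TM)$.

Define $\pi_N:N\to\Gamma(S,\Ad)$ to be $-\id$ in degree $0$ and $ds$ in degree $1$. It restricts to an isomorphism on the normalized subcomplex, so it is a homotopy equivalence. The composite of $\T(S)\xrightarrow{\sigma_1}C_1(W_S)\to N$ with $\pi_N$ is $\pi$. By Lemma~\ref{strict}, $\T(S)\to N$ is thus a $C^\infty(S)$-linear homotopy equivalence. Consequently it induces quasi-isomorphisms on tensor powers, and on their symmetric parts.

\emph{Symmetrization.} Symbols are multiplicative. It therefore remains to show that the symmetrized cup product, from the graded symmetric power of the complex $N$ to the complex $k\mapsto\Sym^p(N^k)$, is a quasi-isomorphism. This map is the composite
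\[
(N^{\otimes p})^{S_p}\hookrightarrow N^{\otimes p}\xrightarrow{\ \mathrm{AW}\ }\big(k\mapsto(N^k)^{\otimes p}\big)\twoheadrightarrow\big(k\mapsto\Sym^p(N^k)\big),
\]
where $\mathrm{AW}$ is the Alexander--Whitney map. By the Eilenberg--Zilber theorem, $\mathrm{AW}$ is a homotopy equivalence whose homotopy inverse is the shuffle map. The shuffle map is $S_p$-equivariant, so $\mathrm{AW}$ induces an equivariant isomorphism on cohomology. In characteristic zero, invariants and coinvariants commute with cohomology, and the former map isomorphically to the latter. This finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $\G$ be a Lie groupoid, and define the canonical cochain maps
\[
\Phi_p=\Pi\circ\pbw:C(\G,\Sym^p\T)\longrightarrow\D_p,\qquad p\geq0.
\]
\begin{itemize}
\item[a)] The map $\sigma_p\Phi_p$ induces an isomorphism $H^\bullet(\G,\Sym^p\Ad)\cong H^\bullet_p(T^*\G)$, by which we identify these spaces.
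\item[b)] For every $p$, the map $\bigoplus_{q\leq p}\Phi_q$ is a quasi-isomorphism to $\D_p$. Hence
\[
\bigoplus_{p\geq0}\Phi_p:\ \bigoplus_{p\geq0}H^\bullet(\G,\Sym^p\Ad)\xrightarrow{\ \cong\ }HH^\bullet_\diff(\A).
\]
\item[c)] On cohomology, $\Phi_0$ and $\Phi_1$ are the maps \eqref{kpmaps} of Kosmeijer and Posthuma. Moreover
\[
\Phi_p(c\cup\varphi)=\Phi_p(c)\cup\Phi_0(\varphi),\qquad\Phi_p(c_1\cup\dots\cup c_p)=\Phi(c_1)\cup\dots\cup\Phi(c_p)
\]
for $c\in H^\bullet_p(T^*\G)$, $\varphi\in H^\bullet(\G)$ and $c_1,\dots,c_p\in H^\bullet_\Def(\G)$.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{pbw} with $S=\G^{(n)}$, the map $\sigma_p\circ\pbw$ is a morphism of first quadrant double complexes which is a quasi-isomorphism for each $n$. So it is a quasi-isomorphism $C(\G,\Sym^p\T)\to C(\G,\E_p/\E_{p-1})$. On cohomology we have $\sigma_p\Phi_p=\varpi\sigma_p\,\pbw$, and $\varpi$ is a quasi-isomorphism. Together with Proposition~\ref{compare}, this proves a).

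Part b) follows from a) by induction on $p$, using the symbol sequence and the five lemma, and then by passing to the union over $p$.

For c), note that $\varpi\sigma_0\,\pbw$ is the identity of $C^\bullet(\G)$. So on cohomology $\Phi_0$ is the inverse of $\sigma_0$, which is $\Phi_0^{\mathrm{KP}}$. The maps $\pbw$ and $\varpi$ are right $C^\bullet(\G)$-linear, and $\iota$ is a multiplicative quasi-isomorphism with inverse $\Pi$. This gives the first product formula.

Next let $c_1,\dots,c_p$ be deformation cocycles. The elements $\iota\Phi(c_j)\in\T(M)$ are closed and $\G$-invariant, so their product $u\in\Sym^p\T(M)$ is a cocycle of $C(\G,\Sym^p\T)$. Since $\iota$ is multiplicative and $\Pi\iota=\id$, the cochain $\Phi_p(u)$ is the symmetrized cup product of the $\Phi(c_j)$. By Gerstenhaber's homotopy, it is cohomologous in $\D_p$ to $\Phi(c_1)\cup\dots\cup\Phi(c_p)$, whose symbol is $c_1\cup\dots\cup c_p$. This proves the second product formula. The case $p=1$, with Proposition~\ref{compare}, shows that $\Phi_1$ induces the same map as $\Phi$.
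\end{proof}

\begin{rmk}
In positive degrees $\Phi_p$ takes values in the ordinary Hochschild complex of $\A$, so the theorem provides the maps conjectured in \cite{kp}. In degree $0$ the classes are central multipliers. In degree $1$ they are derivations modulo commutators with $\D^0$.
\end{rmk}

\begin{cor}
Every fiberwise homogeneous cocycle of degree $p$ on $T^*\G$ is the principal symbol of a Hochschild cocycle of order $\leq p$.
\end{cor}
\begin{proof}
By the theorem, this holds up to a coboundary $\delta\varphi$. By Lemma~\ref{calc}, $\varphi=\sigma_p(E)$ for some $E\in\D_p$, and then $\delta\varphi=\sigma_p(\delta E)$.
\end{proof}

\subsection{Examples}
\begin{ex}[Action groupoids]
For $\G=K\ltimes M$ the adjoint representation is the strict complex $\mathfrak k\times M\to TM$. So $HH^\bullet_\diff(\A)$ is the smooth cohomology of $K$ with values in the complex $\Sym(\mathfrak k)\otimes\Gamma(\Lambda^\bullet TM)$, whose differential is the derivation extending the infinitesimal action. For compact $K$ this is the cohomology of the invariant subcomplex. For trivial $K$ we recover the Hochschild--Kostant--Rosenberg theorem.
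\end{ex}

\begin{ex}[\'Etale groupoids]
Here $A=0$, and
\[
HH^k_\diff(\A)\cong\bigoplus_pH^{k-p}(\G,\Lambda^pTM).
\]
If $\G$ is proper, only the invariant $k$-vector fields remain. They form the untwisted sector in the continuous Hochschild cohomology computed in \cite[Thm.~3.11]{nppt}.
\end{ex}

The last example shows that the map from differential to continuous Hochschild cohomology need not be surjective. It need not be injective either, even on deformation classes.

\begin{ex}[Small denominators]\label{counter}
Let $\omega$ be the area form on $\R^2$, let $\lambda=(1,\sqrt2)$ and $\nu=(0,1)$, and let $\mathbb T^2=\R^2/2\pi\mathbb Z^2$. Consider the Lie group $\G=\R^2\times\mathbb T^2$ with product
\[
(w,z)(w',z')=(w+w',\,z+z'+\omega(w,w')\lambda).
\]
Up to sign, the deformation $\lambda\mapsto\lambda+\epsilon\nu$ has the cocycle $c(g,g')=\omega(w,w')\,\nu$, where $\nu$ is viewed as a constant vector field along the torus.

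The class of $c$ in $H^2_\Def(\G)=H^2(\G,\mathfrak g)$ is nonzero. Indeed, choose a linear form on $\mathfrak g$ that is $0$ on $\lambda$ and $1$ on $\nu$. It is $\Ad$-invariant, because $[\mathfrak g,\mathfrak g]=\R\lambda$. If $c$ were exact, applying this form would give a smooth function $\varphi$ with
\[
\omega(w,w')=\varphi(g)+\varphi(g')-\varphi(gg').
\]
Then $\varphi$ is additive on the compact group $\mathbb T^2$, so it vanishes there, and hence $\varphi$ depends only on $w$. The right hand side is then symmetric in $w$ and $w'$, a contradiction. By Theorem~\ref{main}, $\Phi(c)$ is nonzero in $HH^2_\diff(\A)$.

Nevertheless $\Phi(c)$ is the coboundary of a continuous cochain. Write $a_n(w)=\int e^{-in\cdot z}a(w,z)$ for $n\in\mathbb Z^2$. Then
\[
\int\psi\,(a*b)_n=\iint\psi(w+w')\,e^{-i(n\cdot\lambda)\omega(w,w')}a_n(w)\,b_n(w').
\]
Let $B=\Phi_0^{\mathrm{KP}}(\omega)$, and let $E$ be the Lie derivative along the Euler vector field of $\R^2$. Since $\omega$ is homogeneous of degree two, integration by parts gives
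\[
(\delta E)(a,b)_n=2i\,(n\cdot\lambda)\,B(a,b)_n,\qquad\Phi(c)(a,b)_n=i\,(n\cdot\nu)\,B(a,b)_n.
\]
Let $Q$ multiply the $n$-th Fourier coefficient by $(n\cdot\nu)/(2\,n\cdot\lambda)$ for $n\neq0$, and by $0$ for $n=0$. For $n\neq0$ we have $|n_1^2-2n_2^2|\geq1$, hence $|n\cdot\lambda|\geq1/(\sqrt3\,|n|)$. So the multipliers grow polynomially and $Q$ is continuous on $\A$. It commutes with left and right convolution, and therefore $\Phi(c)=\delta(QE)$.
\end{ex}

\section{The classical limit and the van Est map}\label{quant}
\subsection{The van Est map of the cotangent groupoid}
Let $\varphi\in C^k_p(T^*\G)$ be normalized, that is, zero whenever one argument is a unit. Then $\varphi$ vanishes to order $k$ along $A^*\subset(T^*\G)^{(k)}$. Its leading Taylor term $\varphi^{[k]}$ is a $k$-linear form on the normal bundle of $A^*$ in $T^*\G$.

The symplectic form identifies this normal bundle with $T^*A^*$. Take a chart $(x,v)$ in which $s(x,v)=x$ and $M=\{v=0\}$. Then $A^*=\{v=\eta=0\}$ has coordinates $(x,\theta)$, and $df$ corresponds to the normal vector $(v,\eta)=(\partial_\theta f,-\partial_xf)$. Up to the customary signs depending only on $k$, the van Est map of $T^*\G$ is
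\[
\mathcal V(\varphi)(f_1,\dots,f_k)=\sum_{\tau\in S_k}\sgn(\tau)\,\varphi^{[k]}(df_{\tau(1)},\dots,df_{\tau(k)}).
\]
This is a $k$-vector field on $A^*$, homogeneous of weight $p-k$. Let $H^\bullet_p(A^*)$ be the Poisson cohomology of such multivector fields for the linear Poisson structure. The main theorem of \cite{cd}, applied to $T^*\G$, says the following. If the source fibers of $\G$ are $N$-connected, then $\mathcal V:H^k_p(T^*\G)\to H^k_p(A^*)$ is an isomorphism for $k\leq N$ and is injective for $k=N+1$.

\subsection{The classical limit}
We use the quantization maps of \cite{lr,kp}, written in terms of densities. Choose a tubular neighborhood $\exp$ of $M$ in $\G$ which maps the fibers of $A$ into the source fibers and whose fiber derivative at zero is the identity. Choose $\chi\in C^\infty(\G)$ with $\chi|_M=1$, supported in this neighborhood, such that $s$ is proper on its support.

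Let $\mathscr S_c(A^*)$ be the space of functions that are Schwartz along the fibers and compactly supported over $M$. For $f\in\mathscr S_c(A^*)$, let $\check f$ be the fiberwise density on $A$ with $f(\theta)=\int e^{-i\langle\theta,v\rangle}\check f(v)$. For $\hbar>0$, $a\in\A$ and $\theta\in A_x^*$ put
\[
q_\hbar f=\chi\cdot(\exp\circ\,\hbar)_*\check f\in\A,\qquad(\mathcal F_\hbar a)(\theta)=\int_{\G_x}\chi(g)\,e^{-i\langle\theta,\exp^{-1}g\rangle/\hbar}\,a(g).
\]
We call $D\in\D^k$ \emph{normalized} if $D\circ_j1=0$ for all $j$. Its symbol is then normalized, by Lemma~\ref{calc}.

\begin{thm}\label{limit}
Let $k\geq1$ and let $D\in\D^k_p$ be normalized. For $f_1,\dots,f_k\in\mathscr S_c(A^*)$ we have
\[
\lim_{\hbar\to0}\,(i\hbar)^{p-k}\,\mathcal F_\hbar D(q_\hbar f_1,\dots,q_\hbar f_k)=\sigma_p(D)^{[k]}(df_1,\dots,df_k)
\]
in $\mathscr S_c(A^*)$. In particular,
\[
\mathcal V(\sigma_pD)(f_1,\dots,f_k)=\lim_{\hbar\to0}\,(i\hbar)^{p-k}\sum_{\tau\in S_k}\sgn(\tau)\,\mathcal F_\hbar D(q_\hbar f_{\tau(1)},\dots,q_\hbar f_{\tau(k)}).
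\]
\end{thm}
\begin{proof}
The densities $q_\hbar f_j$ have support in a fixed compact set, and their derivatives grow at most polynomially in $1/\hbar$. Outside any neighborhood of $M$ they are $O(\hbar^\infty)$ with all derivatives. Up to an error $O(\hbar^\infty)$ we may therefore shrink the support of $\chi$ as much as we like.

For $x$ near a given point, all of $g_0,\dots,g_k$ then lie in one chart $(x,v)$ defined by $\exp$ and a frame of $A$. We use this chart for every variable in \eqref{nf}. In it,
\[
q_\hbar f=\chi(x,v)\,\hbar^{-\operatorname{rk}A}\,\check f(x,v/\hbar)\,|dv|,
\]
and the unit $1$ is $\delta(v)|dv|$, which is independent of $x$.

Inserting $1$ in the $j$-th argument of \eqref{nf} kills the terms with $\alpha_j\neq0$ and sets $v_j=0$ in the others. The result is again a normal form. By uniqueness of normal forms, the normalization of $D$ means that
\[
C_{\beta\alpha}|_{v_j=0}=0\quad\text{for all }j\in J:=\{j:\alpha_j=0\}.
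\]
Hence $\hbar^{-|J|}C_{\beta\alpha}(x,\hbar v)$ is smooth down to $\hbar=0$. Its value there is the Taylor term $C^J_{\beta\alpha}$ of $C_{\beta\alpha}$ that is multilinear in $(v_j)_{j\in J}$.

Put $\psi_\hbar=\chi\,e^{-i\theta\cdot v_0/\hbar}$ and substitute $\hbar v$ for $v$. The term $(\beta,\alpha)$ contributes to $\mathcal F_\hbar D(q_\hbar f_1,\dots,q_\hbar f_k)(x,\theta)$ the integral
\[
\int C_{\beta\alpha}(x,\hbar v)\,(\partial^\beta\psi_\hbar)\big(x,v_0(x,\hbar v)\big)\prod_j\partial_x^{\alpha_j}\big(\chi(\cdot,\hbar v_j)\check f_j(\cdot,v_j)\big)\big(x_j(x,\hbar v)\big)\,dv.
\]
The integrand is $\hbar^{|J|-|\beta|}$ times a function that decays rapidly in $v$, uniformly in $\hbar$. Moreover
\[
|\beta|\leq p-|\alpha|\leq p-k+|J|.
\]
After multiplication by $(i\hbar)^{p-k}$ the term therefore tends to zero, unless both inequalities are equalities. This happens exactly when $|\beta|+|\alpha|=p$ and $|\alpha_j|\leq1$ for all $j$.

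In that case we use $x_j(x,\hbar v)\to x$ and $v_0(x,\hbar v)/\hbar\to v_1+\dots+v_k$. By dominated convergence the limit is
\[
i^{p-k}\,(-i\theta)^\beta\,C^J_{\beta\alpha}\big(x,(i\partial_\theta f_j)_{j\in J}\big)\prod_{j\notin J}\partial_x^{\alpha_j}f_j.
\]
The powers of $i$ cancel, because $|\beta|=p-k+|J|$. By \eqref{symb}, the sum of these limits is the part of $\sigma_p(D)$ that is multilinear in the pairs $(v_j,\eta_j)$, evaluated at $(\partial_\theta f_j,-\partial_xf_j)$. This proves pointwise convergence.

Finally, the family is bounded in $\mathscr S_c(A^*)$. Its support over $M$ lies in that of $f_k$. Since $v_0(x,0)=0$, derivatives in $x$ and $\theta$ only produce factors of polynomial growth in $(v,\theta)$, uniformly in $\hbar$. On the support of the integrand, the gradient in $v_1$ of the phase $\theta\cdot v_0(x,\hbar v)/\hbar$ has length at least $|\theta|/2$. Repeated integration by parts in $v_1$ thus gives uniform rapid decay in $\theta$. By the Arzel\`a--Ascoli theorem, a bounded family that converges pointwise converges in $\mathscr S_c(A^*)$.
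\end{proof}

\begin{rmk}
If a deformation cochain $c$ is normalized in the sense of \cite{cms}, then $\Phi(c)$ is normalized. For $p=1$ and $D=\Phi(c)$, the second formula is, up to sign conventions, that of \cite[\S3.3]{kp}. The Jacobian of the Haar system used there can be absorbed in $\chi$.
\end{rmk}

\begin{cor}
Let $c\in H^k(\G,\Sym^p\Ad)$ with $k\geq1$. Then $\Phi_p(c)\in H^k(\D_p)$ has a normalized representative, and the antisymmetrized classical limit of any such representative represents $\mathcal V(c)$. If the source fibers of $\G$ are $N$-connected, then for $k\leq N$
\[
HH^k_\diff(\A)\cong\bigoplus_{p\geq0}H^k_p(A^*),
\]
the fiberwise polynomial Poisson cohomology of $A^*$.
\end{cor}
\begin{proof}
Normalized representatives exist because $\D_p$ is a cosimplicial vector space. By Theorem~\ref{main} their symbols represent $c$, so the first claim follows from Theorem~\ref{limit}. The second follows from Theorem~\ref{main} and the van Est theorem of \cite{cd} quoted above.
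\end{proof}

\end{document}
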